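\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\ol}{\overline}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\title{On weak solutions of inverse spacetime mean curvature flow\\ in general initial data sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that inverse spacetime mean curvature flow has global weak solutions in every asymptotically flat initial data set $(M^{n+1},g,K)$, $n\ge2$, with no condition on $\tr_gK$ and no upper bound on $n$. For $n\le6$ we prove a comparison principle, so that the flow is unique. Huisken and Wolff obtained existence for maximal data with $n<6$ and left uniqueness open. We adjust their weak formulation in two places, and show by examples that neither adjustment can be omitted.
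\end{abstract}

\section{Introduction}

Consider an initial data set $(M^{n+1},g,K)$, $n\ge2$, that is, a Riemannian manifold carrying a symmetric $2$-tensor $K$. A hypersurface $\Sigma$ with outer unit normal $\nu$ has a mean curvature $H$ and a trace $P=\tr_\Sigma K$. Huisken and Wolff \cite{HW} introduced \emph{inverse spacetime mean curvature flow}, which moves $\Sigma$ outwards with speed $(H^2-P^2)^{-1/2}$. Its arrival time $u$ satisfies
\begin{equation}\label{eq:level}
\dv\nu=\sqrt{|\nabla u|^2+P_\nu^2},\qquad \nu=\frac{\nabla u}{|\nabla u|},
\end{equation}
where
\[
P_\nu:=\pi(\nu,\nu),\qquad \pi:=(\tr_gK)g-K .
\]
The surfaces may jump. On a jump region $u$ is constant and does not determine $\nu$. A weak solution therefore consists of $U(x,z)=u(x)$ and a unit vector field $\nu$ on the cylinder over $M$, and the jump regions are swept out by hypersurfaces of the cylinder with $H=|P|$. The main result of Huisken and Wolff \cite[Theorem 7.1]{HW} produces a weak solution from every precompact $C^2$ domain $E_0$, provided the data are asymptotically flat, $\tr_gK\equiv0$ and $n<6$. They raise the question of uniqueness in \cite[Remark 6.7]{HW}.

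We prove the following statements about the \emph{calibrated weak solutions} of Definition \ref{def:weak}.
\begin{itemize}
\item \emph{In every asymptotically flat initial data set, of any dimension, there is such a solution for every precompact $C^2$ domain $E_0\neq\emptyset$} (Theorem \ref{thm:exist}).
\item \emph{If $n\le6$, nested initial domains have ordered arrival times. In particular $u$ is unique, and the whole family of elliptic regularisations converges to it} (Theorem \ref{thm:comp} and Corollary \ref{cor:unique}).
\end{itemize}
For maximal data with $n<6$, the function $u$ is the one constructed in \cite{HW}. We do not settle uniqueness for $n\ge7$, where horizons can be singular.

Two points in the formulation are essential. The first is the way the data are carried to $M\times\R$. In \cite{HW} the tensor $K$ is extended by zero, and with this choice the existence theorem is false for non-maximal data (Example \ref{ex:nonex}). We extend $\pi$ by zero instead. Equivalently, we equip $(M\times\R,g+dz^2)$ with
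\begin{equation}\label{eq:ext}
\widetilde K=K-\frac{\tr_gK}{n+1}\,g+\frac{n\,\tr_gK}{n+1}\,dz^2 .
\end{equation}
The two extensions agree for maximal data, and they always give the same $P$ on vertical cylinders. So \eqref{eq:level} is unchanged, and only the equation inside jump regions is affected. The second point is that we require the divergence equation in \eqref{eq:level} also across the boundaries of jump regions. Without such a matching condition uniqueness fails, even for maximal data (Example \ref{ex:nonuniq}).

The weak theory for $K=0$, including uniqueness, is due to Huisken--Ilmanen \cite{HI}. The formulation on the cylinder goes back to Moore \cite{Mo}, who treated the speed $(H+P)^{-1}$ when $\tr_gK\ge0$. Recently Dong \cite{D1} constructed weak solutions for the speed $(H-\sigma(\nu,\nu))^{-1}$, where $\sigma\ge0$ is a tensor that he extends by zero. In \cite{D2} he takes $\sigma=\pi\ge0$, which amounts to using \eqref{eq:ext} for that flow. Uniqueness is left open in \cite{D1} as well. Calibrations are an established tool for inverse mean curvature flow, see Xu \cite{Xu}. Uniqueness of jumps is related to uniqueness of solutions of Jang's equation with infinite boundary values, which Eichmair--Metzger \cite{EM} treated for $K=0$.

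After some preliminaries we solve the regularised equation in Section 3. Section 4 contains the definition of weak solutions and a compactness theorem valid in all dimensions, and existence follows in Section 5. In Section 6 we prove a maximum principle at a cylindrical end of a hypersurface with $H=|P|$, without any non-degeneracy assumption. In Section 7 we use it to show that one solution cannot overtake another by jumping, and then complete the comparison by doubling variables.

\section{Preliminaries}

Throughout, $M$ is connected, non-compact and without boundary, and $g$ and $K$ are smooth. The set $E_0$ is non-empty, open and precompact with $C^2$ boundary. We put $\Omega=M\setminus\ol{E_0}$ and $N=\Omega\times\R$. On $M\times\R$ we use the product metric and set $\pi(\partial_z,\cdot)=0$. Asymptotic flatness enters only through the following property.

\begin{defi}
A \emph{subsolution at infinity} is a smooth function $\underline u$ on $M$ with compact sublevel sets such that, outside a compact set, $\nabla\underline u\neq0$ and the level sets satisfy $H>\sqrt{|\nabla\underline u|^2+P^2}$.
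\end{defi}

Subtracting a constant, we assume that these conditions hold on $\{\underline u\ge0\}$ and that $\underline u<0$ on $\ol{E_0}$. Suppose that $M$ consists, outside a compact set, of finitely many Euclidean ends on which
\[
|g-\delta|+|x||\partial g|+|x||K|\to0\qquad\text{as }|x|\to\infty .
\]
Then coordinate spheres have $H=(n+o(1))/|x|$, and we may take $\underline u=\log|x|-C$ in the ends. This covers all data that are asymptotically flat in the sense of \cite[Definition 2.1]{HW}.

We use the standard theory of almost minimising boundaries; see \cite{Ta}, \cite[Part III]{Ma}, and \cite[Section 1]{HI} for the Riemannian setting. It concerns Caccioppoli sets $E$ in an $m$-manifold that locally satisfy $|\partial^*E\cap A|\le|\partial^*F\cap A|+\Lambda|E\triangle F|$ whenever $E\triangle F\subset\subset A$.
\begin{itemize}
\item[(R1)] $E$ has a representative that equals the interior of its closure, and we always use it. Both $E$ and its complement fill a definite fraction of every small ball centred on $\partial E$.
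\item[(R2)] A sequence $E_i$ with locally uniform $\Lambda$ subconverges in $L^1_{loc}$ to such a set $E$, and the boundaries converge locally in Hausdorff distance. A compact set contained in $E$, or disjoint from $\ol E$, has the same property for $E_i$ when $i$ is large.
\item[(R3)] Tangent cones are area minimising. Near a point where one of them is a half-space, $\partial E$ is a $C^{1,\alpha}$ hypersurface and the convergence in (R2) is $C^1$. The remaining points form a closed set of dimension at most $m-8$.
\end{itemize}

Let $\nu$ be a measurable vector field with $|\nu|\le1$ and $\dv\nu\in L^\infty_{loc}$. For a Caccioppoli set $F$ put $m_F(\eta)=\int_F\dv(\eta\nu)$, $\eta\in C^1_c$. Approximating $\chi_F$ by smooth functions shows that $m_F$ is a measure with $|m_F|\le|D\chi_F|$.

\begin{defi}
$F$ is a \emph{$\nu$-set} if $m_F=|D\chi_F|$. Its boundary is then called a \emph{leaf}.
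\end{defi}

The next lemma is essentially known. For part (iv) see Auer--Bangert \cite{AB} and Chambolle--Goldman--Novaga \cite[Theorem 3.7]{CGN}.

\begin{lem}\label{lem:cal}
\begin{itemize}
\item[(i)] Every $\nu$-set minimises $|\partial^*F|-\int_F\dv\nu$ under compact perturbations. Hence (R1)--(R3) apply.
\item[(ii)] Finite unions and intersections of $\nu$-sets are $\nu$-sets. If $\nu_i\to\nu$ weakly$^*$, with $\dv\nu_i$ locally uniformly bounded, then any limit of $\nu_i$-sets is a $\nu$-set.
\item[(iii)] Let $U$ be locally Lipschitz with $\ip{\nabla U,\nu}=|\nabla U|$ a.e. For every $t$, the open set $\{U<t\}$ is a $\nu$-set and $\{U\le t\}$ is the closure of one. Moreover $U$ minimises $\int|\nabla V|+V\dv\nu$ under compact perturbations, and all compactly supported Lipschitz vector fields $Y$ satisfy
\begin{equation}\label{eq:inner}
\int|\nabla U|\big(\dv Y-\ip{\nabla_\nu Y,\nu}\big)=\int|\nabla U|\ip{\nu,Y}\dv\nu .
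\end{equation}
\item[(iv)] If a Lebesgue point $X$ of $\nu$ lies on a leaf, then $X$ is a regular point of the leaf and $\nu(X)$ is its outer unit normal.
\end{itemize}
\end{lem}

\begin{proof}
(i) Let $E$ be a $\nu$-set, and let $\eta\ge0$ equal $1$ near $\ol{E\triangle F}$. Then
\[
\int\eta|D\chi_F|-\int\eta|D\chi_E|\ge m_F(\eta)-m_E(\eta)=\int(\chi_F-\chi_E)\dv\nu .
\]

(ii) For $\nu$-sets $E$ and $F$ we have $m_{E\cup F}+m_{E\cap F}=|D\chi_E|+|D\chi_F|\ge|D\chi_{E\cup F}|+|D\chi_{E\cap F}|$. For a limit $E$, lower semicontinuity gives $|D\chi_E|\le m_E$.

(iii) The functions $\chi_\delta=\min(1,(t-U)_+/\delta)$ satisfy $\int\chi_\delta\dv(\eta\nu)=\int\eta|\nabla\chi_\delta|$. Letting $\delta\to0$ shows that $\{U<t\}$ agrees a.e.\ with a $\nu$-set $G_t$, and $\{U<t\}\subset G_t\subset\ol{G_t}\subset\{U\le t\}$. Applying (R2) to $G_s$ as $s\uparrow t$ and as $s\downarrow t$ gives the first assertion. Minimality of $U$ follows from $|\nabla V|\ge\ip{\nabla V,\nu}$. Composing $U$ with the flow of a smooth $Y$ and differentiating gives \eqref{eq:inner}, which extends to Lipschitz $Y$ by approximation.

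(iv) By the argument in (ii), a tangent cone at $X$ is a $\nu(X)$-set for the constant field $\nu(X)$. It is non-trivial by (R1), and its outer normal has inner product $1$ with $\nu(X)$. So $|\nu(X)|=1$ and the cone is a half-space.
\end{proof}

\begin{lem}[Sliding Lemma]\label{lem:slide}
Let $F_0\subset F_1$ be $\nu$-sets, and let $B\subset F_1$ be compact with $B\not\subset F_0$. If every point lies on a leaf, then there is a $\nu$-set $F$ with $F_0\subset F\subset F_1$, $B\subset\ol F$ and $B\cap\partial F\neq\emptyset$.
\end{lem}

\begin{proof}
By (R2), the $\nu$-sets between $F_0$ and $F_1$ that do not contain $B$ form a compact family. Let $F$ maximise a finite measure with positive continuous density over this family. Suppose $X\in B\setminus\ol F$, and let $\partial E$ be a leaf through $X$. Then $F\cup(E\cap F_1)$ agrees with $E$ near $X$. So it belongs to the family and is larger than $F$, a contradiction.
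\end{proof}

\section{Level-set description and elliptic regularisation}

On $\Omega_L=\{\underline u<L\}\setminus\ol{E_0}$ we look for a function $u_\varepsilon$ such that $U_\varepsilon=u_\varepsilon-\varepsilon z$ solves \eqref{eq:level} classically in $\Omega_L\times\R$. With $W=|\nabla U_\varepsilon|$ and $\nu=\nabla U_\varepsilon/W$, the problem is
\begin{equation}\label{eq:reg}
\dv\nu=s\sqrt{W^2+P_\nu^2},\qquad u_\varepsilon=0\ \text{on }\partial E_0,\qquad u_\varepsilon=\tau\ \text{on }\{\underline u=L\},
\end{equation}
with $s=1$ and $\tau=L-2$. We follow the scheme of \cite{HI,HW}. The extension \eqref{eq:ext} is used for the lower barrier.

\begin{thm}\label{thm:reg}
Let $\partial E_0$ be smooth and $L>2$. There is $\varepsilon(L)\in(0,1)$ such that for $0<\varepsilon<\varepsilon(L)$ this problem has a unique smooth solution. It satisfies $u_\varepsilon\ge\max(-\varepsilon,\underline u-2)$. For every $\eta\in C_c^\infty(\{\underline u<L\})$ with $0\le\eta\le1$ we have $\eta W\le C(\eta)$. The constant is independent of $\varepsilon$ and $L$, and uniform under $C^2$-small changes of $\partial E_0$.
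\end{thm}

\begin{proof}
We move $(s,\tau)$ along the segments from $(0,0)$ to $(1,0)$ to $(1,L-2)$. The operator is elliptic and does not involve $u_\varepsilon$ undifferentiated. So the comparison principle holds and the linearisation is invertible. Constants are supersolutions, hence $u_\varepsilon\le\tau$.

Let $\Delta\zeta=1$ in $\Omega_L$ with zero boundary values. For the function $\varepsilon\delta\zeta$, the left side of \eqref{eq:reg} is $\delta+O(\delta^3)$. Since $\pi(\partial_z,\cdot)=0$, the right side is at most $2\varepsilon+C\delta^2$ for small $\delta$. Choosing first $\delta$ and then $\varepsilon$ small, we get a subsolution and
\[
u_\varepsilon\ge\varepsilon\delta\zeta,\qquad \|\delta\zeta\|_{C^1}\le1 .
\]
This bounds the boundary gradient on the first segment.

Now let $s=1$. For small $\varepsilon$, the function $\underline u+\tau-L$ is a lower barrier on $\{0\le\underline u\le L\}$, which bounds the gradient on $\{\underline u=L\}$. Let $d=\dist(\cdot,E_0)$ and let $d_0$ be small. For the function $-A\log(1-d/d_0)$ on $\{d<d_0\}$ we have
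\[
\dv\nu\le|\Delta d|+1/A\le A/d_0\le W
\]
if $A$ is large. It is therefore an upper barrier, and $W\le A/d_0+2$ on $\partial E_0$.

For the interior estimate let $s>0$. Denote by $D$, $\Delta$ and $h$ the gradient, Laplacian and second fundamental form of the level sets of $U_\varepsilon$. They move with speed $1/W$, so
\[
\partial_\nu H=-W\Delta(1/W)-|h|^2-\Ric(\nu,\nu),\qquad \nabla_\nu\nu=DW/W .
\]
At a positive interior maximum of $\eta W$ we have $\nabla W/W=-\nabla\eta/\eta$ and
\[
W\Delta(1/W)\ge\Delta\eta/\eta\ge-C(1+H)/\eta .
\]
By \eqref{eq:reg}, $sW\le H$ and $|\partial_\nu H|\le s|\nabla W|+|\partial_\nu P_\nu|\le C(1+H)/\eta$ at that point. Thus $H^2\le(n+1)|h|^2\le C(1+H)/\eta$, and $s\eta W\le\eta H\le C(\eta)$. This proves the stated estimate. With $\eta\equiv1$ it gives a global gradient bound for $s\ge s_0>0$.

Higher estimates follow from \cite[Theorems 13.2 and 6.6]{GT}. At $(s,\tau)=(0,0)$ the zero function is a solution, so the implicit function theorem gives solutions for small $s$. The method of continuity completes the proof.
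\end{proof}

\section{Variational formulation of weak solutions}

\begin{defi}\label{def:weak}
Let $u\colon M\to[0,\infty)$ be locally Lipschitz and proper, with $u=0$ on $E_0$, and put $U(x,z)=u(x)$. Let $\nu$ be a measurable unit vector field on $N$, invariant under vertical translations, with $\ip{\nu,\partial_z}\le0$. We call $(u,\nu)$ a \emph{calibrated weak solution} with initial condition $E_0$ if
\begin{itemize}
\item[(a)] $\nabla U=|\nabla U|\nu$ a.e., and $\dv\nu=\sqrt{|\nabla U|^2+P_\nu^2}$ in the sense of distributions on $N$;
\item[(b)] every point of $N$ lies on a leaf.
\end{itemize}
\end{defi}

By Lemma \ref{lem:cal}, the function $U$ and all $\nu$-sets, among them the sets $\{U<t\}$, minimise the functionals of \cite{HW},
\begin{equation}\label{eq:J}
\mathcal J_{U,\nu}(V)=\int|\nabla V|+V\sqrt{|\nabla U|^2+P_\nu^2},\qquad
\mathcal J_{U,\nu}(F)=|\partial^*F|-\int_F\sqrt{|\nabla U|^2+P_\nu^2}.
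\end{equation}
The leaves are $C^{1,\alpha}$ outside closed sets of dimension at most $n-6$. We call a $\nu$-set \emph{vertical} if it has the form $G\times\R$, and then identify it with $G$.

\begin{prop}\label{prop:leaves}
Let $(u,\nu)$ be a calibrated weak solution and $n\le6$.
\begin{itemize}
\item[(i)] The field $\nu$ has a continuous representative. Every leaf is a $C^{1,\alpha}$ hypersurface with outer normal $\nu$, and every $\nu$-set contains its upward translates.
\item[(ii)] Leaves are of class $W^{2,q}_{loc}$ for all $q<\infty$ and satisfy $H\ge|P|$. If $E$ is a $\nu$-set, $O$ is open and $U$ is constant on $E\cap O$, then $\partial E\cap O$ is $C^{2,\alpha}$ with $H=|P|$.
\item[(iii)] Let $E$ be a $\nu$-set, $B\subset\ol E$ and $X\in B\cap\partial E$. If near $X$ the set $B$ is a closed $C^2$ domain with $H\le|P|$, then $\partial B=\partial E$ near $X$.
\item[(iv)] Almost every $t>0$ is a \emph{regular time}, meaning that $\Sigma_t:=\{u=t\}$ equals $\partial\{u<t\}$ and $H>|P|$ a.e.\ on $\Sigma_t$.
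\end{itemize}
\end{prop}

\begin{proof}
(i) By (R3), a leaf has no singular points if $n\le5$, and a closed set of them of dimension zero if $n=6$. We first show that if $X$ is a regular point of a leaf $\partial E$, then every other leaf $\partial F$ through $X$ is regular there and has the same normal. Blow up $E$, $F$ and $\nu$ at $X$ along a common sequence. This gives a half-space $E'$ and a non-trivial cone $F'$, both $\nu'$-sets for a divergence-free field $\nu'$. A minimising cone contained in a half-space is empty or equal to it. Apply this to $E'\cap F'$ and to the complement of $E'\cup F'$. It follows that $F'$ is $E'$ or its complement. The second case would give $m_{E'}+m_{F'}=0$, so $F'=E'$.

Let $X$ be such a regular point, and let Lebesgue points $X_i$ of $\nu$ tend to $X$. Leaves through $X_i$ subconverge to a leaf through $X$. By (R3) and Lemma \ref{lem:cal}(iv), $\nu(X_i)$ tends to the normal of $\partial E$ at $X$. So this normal has non-positive $z$-component, and $E$ contains its upward translates.

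If $n=6$, a tangent cone is smooth away from the origin and has connected link. The $z$-component $w\le0$ of its normal satisfies $\Delta w+|h|^2w=0$ on the link. Integration gives $|h|^2w=0$, so $w$ is constant. Either $h=0$, or $w=0$ and the cone is a cylinder over a minimising cone in $\R^7$. In both cases it is flat. Thus all points are regular. The common normal of the leaves through a point is continuous by (R2) and (R3), and it equals $\nu$ a.e.

(ii) Leaves have locally bounded weak mean curvature, which gives the $W^{2,q}$ regularity. We have $\dv\nu\ge|P_\nu|$ and $P_\nu$ is continuous, so outward variations in Lemma \ref{lem:cal}(i) give $H\ge|P|$. If $U$ is constant on $E\cap O$, then $\dv\nu=|P_\nu|$ there, and inward variations give $H\le|P|$. Schauder theory gives the regularity.

(iii) Write both boundaries as graphs over their common tangent plane. Since $|P|$ is a Lipschitz function of position and normal, the difference of the graphs is a non-negative supersolution of a linear elliptic equation with bounded coefficients. Now apply the strong maximum principle \cite[Theorem 9.6]{GT}.

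(iv) For all but countably many $t$ the set $\Sigma_t$ is null, and then $\Sigma_t=\partial\{u<t\}$ by Lemma \ref{lem:cal}(iii). Apply \eqref{eq:inner} to fields $\eta(U)Y$ and use the coarea formula. This gives $H=\sqrt{|\nabla u|^2+P^2}$ and $\nabla u\ne0$ a.e.\ on almost every $\Sigma_t$.
\end{proof}

\begin{rem}
For $n\le6$, jump regions are thus swept out by $C^{2,\alpha}$ generalised apparent horizons which bound minimisers of \eqref{eq:J}, as in \cite[Definition 6.6]{HW}. That definition normalises $u$ to be negative in $E_0$, which is immaterial. It also asks that $\nu$ be $C^{1,\alpha}$ inside jump regions. By (ii) this holds along the leaves there, and on the open set where $\nu$ is not horizontal. Across vertical leaves we claim only continuity.
\end{rem}

\begin{thm}[Compactness Theorem]\label{thm:compact}
Let $n$ be arbitrary. Let $U_i$ and unit fields $\nu_i$ satisfy (a) and (b) on open sets exhausting $N$. Suppose that $U_i\to U$ locally uniformly, with locally uniformly bounded gradients. Then along a subsequence $\nu_i\to\nu$ and $\nabla U_i\to\nabla U$ in $L^2_{loc}$, and $(U,\nu)$ satisfies (a) and (b).
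\end{thm}

\begin{proof}
Put $W_i=|\nabla U_i|$ and $B_i=\dv\nu_i$. Along a subsequence, $\nu_i$, $W_i$, $B_i$ and $W_iB_i$ have weak$^*$ limits $\nu$, $W$, $B=\dv\nu$ and $Z$. Leaves of $\nu_i$ through a given point subconverge to a leaf of $\nu$ through that point, so (b) holds. By Lemma \ref{lem:cal}(iv), $|\nu|=1$ a.e. Hence $\nu_i\to\nu$ strongly, and therefore $\nabla U=W\nu$.

Pass to the limit in \eqref{eq:inner} for $(U_i,\nu_i)$, and compare the result with \eqref{eq:inner} for $(U,\nu)$. This gives $Z=WB$. Consequently
\[
(W_i-W)\Big(\sqrt{W_i^2+P_{\nu_i}^2}-\sqrt{W^2+P_{\nu_i}^2}\Big)
\]
tends weakly to zero. On compact sets this expression is at least $c|W_i-W|^3$. So $W_i\to W$ strongly, and $B=\sqrt{W^2+P_\nu^2}$.
\end{proof}

\section{The existence of weak solutions}

\begin{thm}\label{thm:exist}
Let $(M^{n+1},g,K)$, $n\ge2$, be asymptotically flat, or more generally have a subsolution at infinity. Then every non-empty precompact open set $E_0$ with $C^2$ boundary is the initial condition of a calibrated weak solution.
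\end{thm}

\begin{proof}
Choose smooth domains $E_0^i\subset E_0$ whose boundaries converge to $\partial E_0$ in $C^2$. Let $L_i\to\infty$, and let $\varepsilon_i\to0$ be small enough for Theorem \ref{thm:reg}. The solutions $u_i$, extended by zero to $E_0^i$, subconverge locally uniformly to a locally Lipschitz function $u\ge\max(0,\underline u-2)$ that vanishes on $E_0$. The smooth functions $U_i=u_i-\varepsilon_iz$ satisfy (a) and (b) with $\nu_i=\nabla U_i/|\nabla U_i|$. These fields are translation invariant and have $\ip{\nu_i,\partial_z}<0$. Now apply Theorem \ref{thm:compact}.
\end{proof}

\begin{ex}\label{ex:nonex}
Existence fails if $K$, rather than $\pi$, is extended by zero. In Euclidean $\R^{n+1}$ let $K$ have compact support and equal $2g$ on a unit ball $B\subset\subset\Omega$. For the extension of $K$ by zero, every unit vector over $B$ has $P_\nu\ge2n$. A weak solution in the sense of \cite{HW} minimises the first functional in \eqref{eq:J}, see \cite[Remark 6.7]{HW}. Comparing $U$ with $U-\eta$ gives $2n\int\eta\le\int|\nabla\eta|$ for all $\eta\ge0$ with compact support in $B\times\R$. Hence $2n|B|\le|\partial B|=(n+1)|B|$, which is false.
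\end{ex}

\begin{ex}\label{ex:nonuniq}
Solutions in the sense of \cite[Definition 6.6]{HW} need not be unique. Let $g=dr^2+\rho(r)^2g_{S^n}$ be Euclidean near $r=0$ and for large $r$. Suppose $\rho'=0$ on $[a,b]$ and $\rho'>0$ elsewhere. Let $K$ be trace-free and supported in $\{a<r<b\}$, with $K(\partial_r,\partial_r)\not\equiv0$. Let $E_0=\{r<r_0\}$ with $r_0<a$.

Take the inverse mean curvature flow $u^0=n\log(\rho/\rho(r_0))$ on $\Omega$. Put $\nu^0=-\partial_z$ over $\{a<r<b\}$ and $\nu^0=\partial_r$ elsewhere. Then $P_{\nu^0}\equiv0$, and the jump region is foliated by area minimising horizontal slices. So $(u^0,\nu^0)$ satisfies \cite[Definition 6.6]{HW}.

However, $u^0$ satisfies (a) for no field $\nu$. Such a field would equal $\partial_r$ off the jump region, so the divergence theorem would give $\dv\nu=|P_\nu|=0$ inside it. The flux through each sphere in the jump region would then equal its area. This forces $\nu=\partial_r$, contradicting $P_\nu=0$. The solution constructed in \cite{HW} is a limit of solutions of \eqref{eq:reg}, so by Theorem \ref{thm:compact} it differs from $u^0$.
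\end{ex}

\section{A maximum principle at cylindrical ends}

Let $(y,r)\in S\times[-1,1]$ be smooth coordinates on a compact part of $\Omega$, where $S$ is a closed connected $n$-manifold. Fix a metric of volume one on $S$, with derivative $D$. For a domain $\{r<k(y,z)\}$ in the cylinder, $|P|-H$ is a positive multiple of
\begin{equation}\label{eq:Q}
Q[k]=k_{zz}+a^{il}D_{il}k+a^iD_i(k_z^2)+a+|b| .
\end{equation}
Here $a^{il},a^i,a,b$ are smooth functions of $(y,k,Dk,k_z^2)$, and $Q$ is uniformly elliptic for bounded gradients. The coefficients depend on $k_z$ only through $k_z^2$, because the same is true of the horizontal part of the normal.

In this section $k$ is a $C^2$ solution of $Q[k]=0$ for large $z$, with bounded gradient. We assume
\[
k_z\ge0,\qquad k<k_\infty:=\lim_{z\to\infty}k,\qquad |k_\infty|<1 .
\]
We will approximate this end by strictly trapped hypersurfaces that turn back.

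\begin{prop}\label{prop:barrier}
For every sufficiently large $z_0$ there are $T_j\to\infty$ and $C^2$ functions $k_j\colon S\times[z_0,T_j]\to(-1,1)$ such that $Q[k_j]>0$, $k_j\to k$ locally uniformly, and $k_j\le k(\cdot,z_0)$ both at $z=z_0$ and at $z=T_j$.
\end{prop}

Fix $q>n+1$ and write $S_z=S\times[z-1,z+1]$. By elliptic regularity, $k$ is bounded in $C^{2,\alpha}(S_z)$ and $W^{3,q}(S_z)$, uniformly in $z$. Differentiating \eqref{eq:Q} shows that $\phi=k_z$ solves a homogeneous linear elliptic equation, with Lipschitz leading coefficients and bounded lower order coefficients. Put $p(z)=\max_S\phi(\cdot,z)$. The Harnack inequality and $L^q$ estimates give
\begin{equation}\label{eq:harnack}
\phi\ge p(z)/C>0\ \text{ on }S_z,\qquad \|\phi\|_{W^{2,q}(S_z)}\le Cp(z).
\end{equation}
Since $k$ is bounded, $p$ is integrable and tends to zero. The function $\theta=\phi_z/\phi$ is uniformly bounded in $W^{1,q}(S_z)$, hence in a H\"older norm. Let $\bar\theta(z)$ be its mean over $S$. The main step is the following lemma.

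\begin{lem}\label{lem:omega}
The continuous function
\[
\omega(z)=\max_{|z'-z|\le1}\Big(p(z')+\int_S|\theta(\cdot,z')-\bar\theta(z')|\Big)
\]
is integrable at infinity and tends to zero.
\end{lem}

\begin{proof}
Let $c$ be one of the coefficients in \eqref{eq:Q}, evaluated along $k$. Write $c_0$ and $c_i$ for its partial derivatives with respect to $k$ and $D_ik$. By \eqref{eq:harnack},
\[
\partial_zc=c_0\phi+c_iD_i\phi+O(p^2),\qquad \partial_z^2c=c_0\phi_z+c_iD_i\phi_z+O(p^2)
\]
in $L^q(S_z)$. In the same sense $\partial_z(a^iD_i\phi^2)$ and $\partial_za^{il}D_{il}\phi$ are $O(p^2)$. Also $\partial_z|b|=\sgn(b)\,\partial_zb$, and Kato's inequality gives $\partial_z^2|b|\ge\sgn(b)\,\partial_z^2b$. Differentiating $Q[k]=0$ once and twice, we find
\[
\mathcal L\phi=e_1,\qquad \mathcal L\phi_z\le e_2,\qquad \|e_1\|_{L^q(S_z)}+\|e_2\|_{W^{-1,q}(S_z)}\le Cp(z)^2 .
\]
Both relations involve the same operator $\mathcal L=\partial_z^2+a^{il}D_{il}+\beta^iD_i+\gamma$, with $\beta^i$ and $\gamma$ bounded. Substitute $\phi_z=\theta\phi$ and divide by $\phi$. We obtain
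\begin{equation}\label{eq:theta}
\theta_{zz}+(\theta^2)_z+D_i(a^{il}D_l\theta)+\tilde\beta^iD_i\theta\le e_3,\qquad \|e_3\|_{W^{-1,q}(S_z)}\le Cp(z),
\end{equation}
with $\tilde\beta^i$ bounded.

We compare $\theta$ with solutions of the Riccati equations $\vartheta'+\vartheta^2=\lambda$, $\lambda\in\R$. These solutions are monotone. For a given initial value, the value after time $\ell>0$ runs through all of $\R$ as $\lambda$ varies. It has positive derivative both in $\lambda$ and in the initial value. So exactly one constant $\lambda(x,x')$ leads from $x$ to $x'$ in time $\ell$. It is smooth, with $\partial_x\lambda<0<\partial_{x'}\lambda$.

For large integers $j$ put $\theta_j=\min_S\theta(\cdot,j\ell)$ and $p_j=p(j\ell)$. Let $\vartheta_j$ be the Riccati solution on $|z-j\ell|\le\ell$ with end values $\theta_{j\pm1}$, and put $d_j=\theta_j-\vartheta_j(j\ell)$. The function $w=\theta-\vartheta_j$ is non-negative on the boundary of the slab $\{|z-j\ell|\le\ell\}$. By \eqref{eq:theta} it satisfies
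\[
\mathcal Mw:=w_{zz}+\big((\theta+\vartheta_j)w\big)_z+D_i(a^{il}D_lw)+\tilde\beta^iD_iw\le e_3 .
\]
The coefficients of $\mathcal M$ are bounded independently of $j$ and $\ell$. Fix $\ell$ so small that $-\mathcal M$ is uniformly coercive on $H^1_0$ of the slabs. Let $w_0\in H_0^1$ solve $\mathcal Mw_0=e_3$. Then $|w_0|\le Cp_j$ by \cite[Theorem 8.15]{GT}. The function $\bar w=w-w_0$ satisfies $\mathcal M\bar w\le0$, and it is non-negative by coercivity.

The weak Harnack inequality \cite[Theorem 8.18]{GT} on $\{|z-j\ell|\le3\ell/4\}$ gives, for some $s\in(1,2)$,
\[
\|\bar w\|_{L^s}\le C\inf\bar w\le C(d_j+Cp_j).
\]
In particular $d_j\ge-Cp_j$. Unless $\bar w\equiv0$, we may test with $\eta^2\bar w^{1-s}$ for a cut-off function $\eta$, which gives $\int\eta^2\bar w^{-s}|\nabla\bar w|^2\le C\int\bar w^{2-s}$. By the Cauchy--Schwarz inequality, $\int\eta|\nabla\bar w|\le C\|\bar w\|_{L^s}$. Taking traces on the slices, we get
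\begin{equation}\label{eq:slice}
\int_S|\theta-\bar\theta|\le2\int_S|w|\le C(|d_j|+p_j)\qquad\text{for }|z-j\ell|\le\ell/2 .
\end{equation}

It remains to sum $|d_j|$. The numbers $\lambda_j=\lambda(\theta_j,\theta_{j+1})$ are bounded. The function $x\mapsto\lambda(\theta_{j-1},x)-\lambda(x,\theta_{j+1})$ vanishes at $x=\vartheta_j(j\ell)$. On the relevant bounded range its derivative lies in $[1/C,C]$. Hence $\lambda_{j-1}-\lambda_j=c_jd_j$ with $c_j\in[1/C,C]$, and the partial sums of $\sum c_jd_j$ are bounded. Since $d_j\ge-Cp_j$ and $\sum p_j<\infty$, we conclude that $\sum|d_j|<\infty$. The lemma follows from \eqref{eq:slice}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:barrier}]
Let $\Lambda$ be a large constant, to be fixed at the end. Take $z_0$ so large that $\Lambda\omega\le1$ on $[z_0-1,\infty)$. The constants $C$ below do not depend on $\Lambda$, $z_0$ or $\epsilon$.

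\emph{Bending.} For small $\epsilon>0$ let
\[
\kappa(\zeta)=\epsilon\exp\Big(-2\int_{z_0}^\zeta(\bar\theta+\Lambda\omega)\Big).
\]
Now $\bar\theta$ is the derivative of $\int_S\log\phi$, which tends to $-\infty$. So $\kappa\to\infty$ by Lemma \ref{lem:omega}. By Sard's theorem, $1$ is a regular value of $\kappa$ for almost every $\epsilon$. For such $\epsilon$, the solution of
\[
\zeta'=\sqrt{1-\kappa(\zeta)},\qquad \zeta(z_0)=z_0,
\]
reaches the first zero of $1-\kappa$ in finite time. We continue it by reflection. This gives $T>z_0$ and $\zeta\in C^2([z_0-1,T+1])$ with
\[
\zeta(T)=z_0,\qquad \zeta'^2=1-\kappa,\qquad \zeta''=\kappa(\bar\theta+\Lambda\omega).
\]
Here and below, $\kappa,p,\omega,\phi,\theta,\bar\theta$ are evaluated at height $\zeta(z)$. The function $\tilde k(y,z)=k(y,\zeta(z))$ is uniformly bounded in $C^2$. It has $\tilde k_z^2=(1-\kappa)\phi^2$ and $\tilde k_{zz}=(1-\kappa)\theta\phi+\zeta''\phi$. Subtracting $Q[k]=0$ gives
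\begin{equation}\label{eq:bend}
Q[\tilde k]=\phi(\zeta''-\kappa\theta)+O(\kappa p^2)\ge\kappa\phi(\Lambda\omega-Cp)-e,\qquad e:=\kappa\phi|\theta-\bar\theta| .
\end{equation}
Since $|\zeta'|\le1$ and $\log\kappa$ is uniformly Lipschitz,
\[
\|e\|_{C^{0,\alpha}(S_z)}\le C\kappa p,\qquad \|e\|_{L^1(S_z)}\le C\kappa p\,\omega .
\]

\emph{Spreading the error.} Let $A^{ab}$ be the leading coefficients of $Q$ along $\tilde k$. They are uniformly elliptic and Lipschitz. There is a uniform $C_1$ such that every $C^2$-small $\chi\ge0$ satisfies
\[
Q[\tilde k-\chi]\ge Q[\tilde k]+\mathcal P\chi,\qquad \mathcal P\chi:=-A^{ab}\nabla_{ab}\chi-C_1(|\nabla\chi|+\chi).
\]
We claim that there is $\chi\ge0$ on $S\times[z_0,T]$ such that, at height $z$,
\begin{equation}\label{eq:chi}
\mathcal P\chi\ge e-C\|e\|_{L^1(S_z)},\qquad \chi+|\nabla\chi|+|\nabla^2\chi|\le C\kappa p .
\end{equation}
As $\mathcal P$ is superadditive, a partition of unity reduces this to the case where $e$ is supported over one chart of $S$. Put $\varrho(X,Y)^2=\ip{A(Y)^{-1}(X-Y),X-Y}$. Let $\Gamma(\varrho)\ge0$ be smooth for $\varrho>0$, have small support, and equal $\varrho^{1-n}+\varrho^{3/2-n}$ near $0$. In dimension $n+1$ the first summand is harmonic, and the second has Laplacian $-c\varrho^{-n-1/2}$ with $c>0$. Therefore, acting on $X\neq Y$,
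\[
\mathcal P\Gamma\ge c\varrho^{-n-1/2}-C\varrho^{-n}\quad\text{for small }\varrho,\qquad \mathcal P\Gamma\ge-C\quad\text{for all }\varrho>0 .
\]
Let $\chi(X)=C_2\int\Gamma(\varrho(X,Y))e(Y)\,dY$. By the classical theory of Levi's parametrix \cite[Chapter II]{Mi}, $\chi$ is $C^2$ and its $C^2$ norm is locally bounded by the H\"older norm of $e$. Moreover $-A^{ab}\partial_{ab}\chi$ is obtained by differentiating under the integral and adding $C_2c_n\sqrt{\det A}\,e$, where $c_n>0$. A suitable $C_2$ gives \eqref{eq:chi}.

For large $z_0$ the function $\chi$ is $C^2$-small. By \eqref{eq:harnack}, \eqref{eq:bend} and \eqref{eq:chi},
\[
Q[\tilde k-\chi]\ge\kappa p\,\omega\,(\Lambda/C-C),
\]
which is positive once $\Lambda$ is fixed large enough. At $z=z_0$ and $z=T$ we have $\tilde k-\chi\le k(\cdot,z_0)$. As $\epsilon\to0$, $\kappa\to0$ locally uniformly. So $T\to\infty$ and $\tilde k-\chi\to k$ locally uniformly.
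\end{proof}

\begin{cor}\label{cor:infinity}
Let $(u,\nu)$ be a calibrated weak solution, $n\le6$, and let $z_0$ be as in Proposition \ref{prop:barrier}. If a $\nu$-set $F$ contains the half-cylinder $\{r=k(y,z_0),\ z\ge z_0\}$, then $\ol F$ contains $\{k(y,z_0)\le r\le k(y,z),\ z\ge z_0\}$.
\end{cor}

\begin{proof}
Let $B_j=\{k(y,z_0)\le r\le k_j(y,z),\ z_0\le z\le T_j\}$. Suppose $B_j\not\subset F$. By Lemma \ref{lem:slide} with $F_1=N$, some $\nu$-set $F'\supset F$ has $B_j\subset\ol{F'}$, and there is a point $X\in B_j\cap\partial F'$. This point is not on the half-cylinder and not interior to $B_j$. So near $X$ the set $B_j$ is a $C^2$ domain with $H<|P|$. This contradicts Proposition \ref{prop:leaves}(ii) and (iii). Hence $B_j\subset F$, and we let $j\to\infty$.
\end{proof}

\section{The comparison principle and uniqueness}

\begin{thm}\label{thm:comp}
Let $2\le n\le6$. Let $(u,\nu)$ and $(v,\mu)$ be calibrated weak solutions with initial conditions $E_0$ and $E_0'$. If $E_0'\subset E_0$, then $u\le v$.
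\end{thm}

We restrict $\mu$ to $N$ and study the non-decreasing function
\[
\sigma(t)=\min_{\{u\ge t\}}v,\qquad t>0 .
\]
We first show that $\sigma$ is strictly increasing, and then that $\sigma'\ge1$ a.e.

\begin{lem}\label{lem:strict}
The function $\sigma$ is strictly increasing.
\end{lem}

\begin{proof}
Suppose $\sigma\equiv s$ on $[t_1,t_2]$, and fix a regular time $t\in(t_1,t_2)$ of $u$. On $O=\{u>t_1\}$ we have $v\ge s$. By Proposition \ref{prop:leaves}(ii), every $\mu$-set lying over $\{v\le s\}$ has $H=|P|$ over $O$.

\emph{Step 1: a graph in the jump region of $v$.} Consider the vertical $\mu$-sets contained in $\{v\le s\}$ whose closure meets $\{u\ge t\}$. One exists by Lemma \ref{lem:cal}(iii), and by (R2) there is one of least volume, say $G$. If $u\le t$ on $G$, then $\partial G$ touches $\Sigma_t$ from inside. By Proposition \ref{prop:leaves}(iii), $H=|P|$ on an open part of $\Sigma_t$, which is impossible at a regular time. So there is $x_0\in G$ with $t':=u(x_0)>t$.

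Take a $\mu$-set $E$ with $(x_0,0)\in\partial E$. After intersecting with $G\times\R$ we may assume $E\subset G\times\R$. Its downward translates increase to a vertical $\mu$-set whose closure contains $x_0$. By minimality this set is $G$. Its upward translates decrease to a vertical $\mu$-set that does not contain $x_0$. By minimality the closure of that set misses $\{u\ge t\}$. Hence $z$ is bounded below on
\[
A:=\ol E\cap\{U\ge t\}.
\]

Suppose $\ip{\mu,\partial_z}$ vanishes at a point of $\partial E$ over $O$. Near that point $E=\{r<k(y,z)\}$ in local coordinates, and $k_z\ge0$ solves a linear elliptic equation. By the strong maximum principle, the component of $\partial E\cap(O\times\R)$ through the point consists of complete vertical lines. Such a component cannot meet $A$. It follows that
\[
A=\{(x,z):x\in G,\ u(x)\ge t,\ z\ge f(x)\}
\]
for a $C^2$ function $f$ with compact sublevel sets, whose graph has $H=|P|$.

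\emph{Step 2: the ends of the graph.} Let $F^+$ be a vertical $\nu$-set of least volume containing $G\cup\{u<t'\}$. It exists because $\{u<T\}$ is a competitor for large $T$. The set $Z=\partial G\cap\partial F^+$ is compact and lies in $\{u\ge t'\}$. By Proposition \ref{prop:leaves}(iii) it is open in $\partial G$. So $Z$ is a finite, possibly empty, union of closed hypersurfaces.

Around its components choose disjoint smooth collars $S\times[-1,1]\subset\{u>t\}$ in which $G=\{r<k_\infty(y)\}$. By (R3), over each collar $E=\{r<k(y,z)\}$ for large $z$, with $k$ as in Section 6. Fix a large $z_0$. Remove the sets $\{k(y,z_0)<r\le k_\infty(y)\}$ from $\ol G\cap\{u\ge t\}$. What remains is a compact set $C_0\subset F^+$. Put $A_0=A\cap(C_0\times\R)$. By Corollary \ref{cor:infinity},
\begin{equation}\label{eq:A0}
\text{if a $\nu$-set $F$ contains $A_0$, then $A\subset\ol F$.}
\end{equation}

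\emph{Step 3: a leaf of $\nu$ touches the graph.} We claim that there is a $\nu$-set $F\supset\{U<t'\}$ with $A\subset\ol F$ and $A\cap\partial F\neq\emptyset$. For $j\ge1$ apply Lemma \ref{lem:slide} to the compact set $A\cap\{z\le j\}$, between $\{U<t'\}$ and $F^+\times\R$. Call the resulting sets $F_j$, and pass to a subsequence with a limit $F_\infty$. Then $A\subset\ol{F_\infty}$, and the claim holds unless $A\subset F_\infty$.

In that case the downward translates of $F_\infty$ increase to a vertical $\nu$-set containing $G\cup\{u<t'\}$. This set must be $F^+$. So $F_\infty$ contains $C_0\times\{c\}$ for some $c$, and it also contains the compact set $A_0\cap\{z\le c\}$. For large $j$, the set $F_j$ contains both, and hence contains $A_0$. By \eqref{eq:A0}, $F=F_j$ proves the claim.

By Proposition \ref{prop:leaves}(iii), $\partial F$ contains the graph of $f$ over a whole component $D$ of $G\cap\{u>t\}$. Thus $u\ge t'$ on $D$. So $\partial D\subset\partial G$, and $f\to\infty$ at the non-empty set $\partial D$. Therefore $f$ is non-constant and has an interior minimum in $D$. But
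\[
\dv\frac{\nabla f}{\sqrt{1+|\nabla f|^2}}=\frac{|\pi(\nabla f,\nabla f)|}{1+|\nabla f|^2}\le C|\nabla f|,
\]
which contradicts the strong maximum principle.
\end{proof}

Next we show that \eqref{eq:level} holds in the viscosity sense for test functions with non-zero gradient.

\begin{lem}\label{lem:visc}
Let $\phi$ be $C^2$ near $x_0\in\Omega$, with $a=|\nabla\phi|>0$. Put $e=\nabla\phi/a$, and let $\tilde u=\min(u,t)$ for some $t$.
\begin{itemize}
\item[(i)] If $\tilde u-\phi$ has a local maximum at $x_0$, then $\nu=e$ and $\dv e\ge\sqrt{a^2+P_e^2}$ at $x_0$.
\item[(ii)] If $v-\phi$ has a local minimum at $x_0$, then $\mu=e$ and $\dv e\le\sqrt{a^2+P_e^2}$ at $x_0$.
\end{itemize}
\end{lem}

\begin{proof}
We may assume that the extremum is strict and has value zero. The level set of $\phi$ through $x_0$ touches the leaf $\partial\{u<\phi(x_0)\}$ in case (i), and the leaf $\partial\{v\le\phi(x_0)\}$ in case (ii). So the normals agree at $x_0$.

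Let $a_0,H_0,P_0$ be the values of $a,\dv e,P_e$ at $x_0$, and put $\Phi(W)=\sqrt{W^2+P_0^2}$. By translation invariance, (a) and \eqref{eq:inner} hold on $\Omega$ for the horizontal parts of $\nu$ and $\mu$. Below, $o(1)$ refers to $\delta\to0$. The supports of our test functions shrink to $x_0$, and we use the continuity of $\nu$ and $\mu$.

(i) Near $x_0$ let $w=(\delta+\tilde u-\phi)_+$, $W=|\nabla\tilde u|$ and $c=\ip{e,\nu}$. Write $[\,\cdot\,]$ for the average with respect to $w\,dx$. Since $\int w(cW-a)=\int\ip{e,\nabla w^2}/2=O(\int w^2)$, we have $[W]\to a_0$. Furthermore
\[
\int w\dv(e-\nu)=\int_{\{w>0\}}(W+a)(1-c)\ge0 .
\]
As $\dv\nu\ge\Phi(W)-o(1)$, Jensen's inequality gives $H_0\ge[\Phi(W)]-o(1)\ge\Phi(a_0)-o(1)$.

(ii) Now let $w=(\delta+\phi-v)_+$, $W=|\nabla v|$ and $c=\ip{e,\mu}$. As before $[W]\to a_0$, and
\[
\int w\big(\Phi(W)-H_0+o(1)\big)=\int_{\{w>0\}}(W+a)(1-c).
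\]
Identity \eqref{eq:inner} with $Y=we/a$ gives
\[
\int w\,\frac{W}{a_0}\big(\Phi(W)-H_0+o(1)\big)=\int_{\{w>0\}}W(1-c^2).
\]
The second right-hand side is at most twice the first. Hence
\begin{equation}\label{eq:avg}
\big[(2-W/a_0)(\Phi(W)-H_0)\big]\ge-o(1).
\end{equation}
For all $W\ge0$ we have
\[
(2-W/a_0)\big(\Phi(W)-\Phi(a_0)\big)=(W-a_0)\,\frac{2a_0^2+W(a_0-W)}{a_0(\Phi(W)+\Phi(a_0))}\le(W-a_0)\frac{a_0}{\Phi(a_0)},
\]
as one sees by treating $W\ge a_0$ and $W\le a_0$ separately. Averaging this, and using \eqref{eq:avg} and $[W]\to a_0$, gives $H_0\le\Phi(a_0)$.
\end{proof}

We now double variables, measuring distance in a conformal metric. This device comes from Ilmanen's localised avoidance principle for mean curvature flow; see also White \cite{Wh}.

\begin{lem}\label{lem:two}
Let $0<\beta<1$, let $\varphi$ be smooth, and let $\hat d$ be the distance of $\hat g=\exp(-2\varphi)g$. Suppose that
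\[
\beta\tilde u(x)-v(y)-\psi(\hat d(x,y))
\]
has a local maximum at distinct, sufficiently close points $x,y$ of a compact subset of $\Omega$. Let $\rho=\hat d(x,y)$, and assume that $\psi$ is smooth near $\rho$ with $\lambda=\psi'(\rho)>0$. Let $e$ be the $g$-unit tangent of the minimising $\hat g$-geodesic $\gamma\colon[0,\rho]\to\Omega$ from $y$ to $x$. Then $e(\rho)=\nu(x)$. With $\hat P=\exp(\varphi)P_e$ we have
\begin{multline}\label{eq:two}
\sqrt{\lambda^2/\beta^2+\hat P(0)^2}-\sqrt{\lambda^2+\hat P(0)^2}\\
\le\int_0^\rho\exp(2\varphi)\Big((n+1)\ip{\nabla\varphi,e}^2-|\nabla\varphi|^2+C(1+|\nabla\varphi|+|\nabla^2\varphi|)\Big),
\end{multline}
where $C$ depends only on $g$ and $K$ near the compact set.
\end{lem}

\begin{proof}
The first assertion is Lemma \ref{lem:visc}(i) with $y$ fixed. Mean curvature transforms by $\hat H=\exp(\varphi)(H-n\partial_\nu\varphi)$. In terms of $\hat g$, equation \eqref{eq:level} therefore reads
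\begin{equation}\label{eq:conf}
\hat H+n\,d\varphi(\hat\nu)=\sqrt{|du|_{\hat g}^2+\hat P^2}.
\end{equation}
Apply the theorem on sums \cite[Theorem 3.2]{CIL} in $\hat g$-normal coordinates at $x$ and $y$. For every $\epsilon>0$ it gives a limit $(\lambda\dot\gamma(\rho),\mathsf X)$ of second order superjets of $\beta\tilde u$ at $x$, and a limit $(\lambda\dot\gamma(0),\mathsf Y)$ of subjets of $v$ at $y$, such that
\[
\mathsf X\oplus(-\mathsf Y)\le\hat\nabla^2(\psi\circ\hat d)+\epsilon\,\mathrm{Id}.
\]
Evaluate this on the end values of a parallel orthonormal frame normal to $\gamma$, and sum. By the second variation of length, the mean curvatures of the two jets satisfy
\[
\hat H_x-\hat H_y\le-\int_0^\rho\widehat\Ric(\dot\gamma,\dot\gamma)+2n\epsilon/\lambda .
\]
Insert the inequalities of Lemma \ref{lem:visc} in the form \eqref{eq:conf}, and let $\epsilon\to0$. This gives
\[
\sqrt{\lambda^2/\beta^2+\hat P(\rho)^2}-\sqrt{\lambda^2+\hat P(0)^2}\le\int_0^\rho(n\hat\nabla^2\varphi-\widehat\Ric)(\dot\gamma,\dot\gamma).
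\]
We have $\dot\gamma=\exp(\varphi)e$, and the formulas for a conformal change give
\[
(n\hat\nabla^2\varphi-\widehat\Ric)(e,e)=(n+1)\ip{\nabla\varphi,e}^2-|\nabla\varphi|^2-\tr_{e^\perp}\nabla^2\varphi-\Ric(e,e).
\]
Finally $|\nabla_{\dot\gamma}e|\le\exp(\varphi)|\nabla\varphi|$, so $|\hat P'|\le C\exp(2\varphi)(1+|\nabla\varphi|)$. This proves \eqref{eq:two}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comp}]
It suffices to show that $\sigma'(t)\ge1$ at every regular time $t$ of $u$ at which $\sigma$ is differentiable. Indeed, monotonicity then gives $\sigma(t)\ge\int_0^t\sigma'\ge t$ for all $t>0$, which means $v\ge u$.

Suppose instead that $\sigma'(t)<\beta<1$. Put $s=\sigma(t)$, $\tilde u=\min(u,t)$, and
\[
\mathcal C=\{u\ge t\}\cap\{v\le s\},\qquad \Psi(x,y)=\beta(\tilde u(x)-t)-(v(y)-s).
\]
By Lemma \ref{lem:strict}, $v>s$ on $\{u>t\}$. So $\mathcal C$ is a compact subset of $\Sigma_t$. For small $\delta>0$ we have $\sigma(t')>s-\beta(t-t')$ when $t-\delta\le t'<t$. Consider the compact neighbourhood $\mathcal N=\{u\ge t-\delta,\ v\le s+1\}$ of $\mathcal C$. On it $\Psi(x,x)\le0$, with equality exactly on $\mathcal C$. Consequently:
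\begin{equation}\label{eq:loc}
\text{pairs in $\mathcal N\times\mathcal N$ with $\Psi\ge0$ and distance tending to $0$ accumulate only at $\mathcal C$.}
\end{equation}
There are pairs with $\Psi>0$ at arbitrarily small distance. To see this, note that points realising $\sigma(t')<s$ accumulate at $\mathcal C$ as $t'\uparrow t$.

\emph{Step 1: $\mathcal C$ contains a component of $\Sigma_t$.} Suppose not. Take a $C^1$ function on $\Sigma_t$ with finitely many critical points, and move these off $\mathcal C$ by a diffeomorphism. Extend the function to be constant along a smooth vector field close to $\nu$, and mollify. We obtain $\xi\in C_c^\infty(M)$ with
\[
(n+1)\ip{\nabla\xi,\nu}^2<|\nabla\xi|^2\qquad\text{on }\mathcal C .
\]
Fix $\varphi=\Lambda\xi$, with $\Lambda$ so large that the integrand in \eqref{eq:two} is negative on $\mathcal C$ for $e=\nu$.

Given $\rho_0>0$, choose a pair $(x_1,y_1)$ with $\Psi(x_1,y_1)>0$ and $\hat d(x_1,y_1)<\rho_0$. Choose a smooth $\psi$ with
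\[
\psi(0)=0,\qquad\psi'>0,\qquad\psi(\hat d(x_1,y_1))<\Psi(x_1,y_1),\qquad\psi(\rho_0)>\max_{\mathcal N\times\mathcal N}\Psi .
\]
The maximum of $\Psi-\psi(\hat d)$ over $\mathcal N\times\mathcal N$ is positive. It is therefore attained at a pair with $0<\hat d<\rho_0$. For small $\rho_0$ this pair is close to $\mathcal C$ by \eqref{eq:loc}. So Lemma \ref{lem:two} applies, and $e$ is close to $\nu$ along $\gamma$. Then the right side of \eqref{eq:two} is negative while the left side is positive, a contradiction. Let $\Sigma\subset\mathcal C$ be a component of $\Sigma_t$.

\emph{Step 2: a lower bound for $v$ near $\Sigma$.} Take $\varphi=0$ and $\psi(\rho)=\Lambda\rho^{3/2}$. Suppose that the maximum of $\Psi-\psi(d)$ over $\mathcal N\times\mathcal N$ is positive. For large $\Lambda$, \eqref{eq:loc} shows that Lemma \ref{lem:two} applies at a maximum point. Here $\lambda=\frac32\Lambda\rho^{1/2}$ is bounded by the local Lipschitz constant of $v$. So \eqref{eq:two} gives $\lambda^2\le C\rho$, which bounds $\Lambda$. For larger $\Lambda$ the maximum is therefore zero. Taking $x\in\Sigma$, we get
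\begin{equation}\label{eq:flat}
v\ge s-\Lambda\dist(\cdot,\Sigma)^{3/2}\qquad\text{near }\Sigma .
\end{equation}

\emph{Step 3: the contradiction.} Since $t$ is regular and $\Sigma$ is $W^{2,q}$ for all $q$, there is $x_0\in\Sigma$ at which $\Sigma$ has a second order Taylor expansion and $H>|P|$. Choose a smooth $\phi$ with $\phi(x_0)=0$ and $\nabla\phi(x_0)=\nu(x_0)$, such that $\phi<0$ on $\Sigma\setminus\{x_0\}$ near $x_0$. We can arrange that the mean curvature $H_\phi$ of $\{\phi=0\}$ still exceeds $|P|$ at $x_0$.

On the inner side of $\Sigma$ near $x_0$ we have $\phi\le-\frac12\dist(\cdot,\Sigma)$. On the outer side we have $v>s$. With \eqref{eq:flat}, this shows that $v-\epsilon\min(\phi,0)$ has a strict local minimum at $x_0$ for each $\epsilon>0$. Approximate $\min(\cdot,0)$ uniformly by smooth functions $\alpha_i$ with $0<\alpha_i'\le1$. Then $v-\epsilon\alpha_i(\phi)$ has local minima converging to $x_0$. Lemma \ref{lem:visc}(ii) gives $H_\phi\le\sqrt{\epsilon^2+P^2}$ at $x_0$. For small $\epsilon$ this is a contradiction.
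\end{proof}

\begin{cor}\label{cor:unique}
In Theorem \ref{thm:exist} let $n\le6$. Then $u$ is uniquely determined by $(M,g,K)$ and $E_0$. If $\partial E_0$ is smooth, the solutions $u_\varepsilon$ of Theorem \ref{thm:reg} converge locally uniformly to $u$ as $L\to\infty$ and $\varepsilon\to0$ with $\varepsilon<\varepsilon(L)$.
\end{cor}

\begin{proof}
For uniqueness, apply Theorem \ref{thm:comp} in both directions. By the proof of Theorem \ref{thm:exist}, every such sequence of regularised solutions has a subsequence converging to the arrival time of a calibrated weak solution. That limit must be $u$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AB} F. Auer and V. Bangert, \emph{Differentiability of the stable norm in codimension one}, Amer. J. Math. 128 (2006); arXiv:math/0403235.
\bibitem{CGN} A. Chambolle, M. Goldman and M. Novaga, \emph{Fine properties of the subdifferential for a class of one-homogeneous functionals}, Adv. Calc. Var. 8 (2015); arXiv:1210.8168.
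\bibitem{CIL} M. G. Crandall, H. Ishii and P.-L. Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. 27 (1992), 1--67.
\bibitem{D1} C. Dong, \emph{The $\sigma$-inverse mean curvature flow and the generalized Penrose conjecture}, arXiv:2605.26504.
\bibitem{D2} C. Dong, \emph{The Penrose conjecture for initial data sets satisfying a $2$-convexity condition}, arXiv:2607.20741.
\bibitem{EM} M. Eichmair and J. Metzger, \emph{Jenkins--Serrin-type results for the Jang equation}, J. Differential Geom. 102 (2016); arXiv:1205.4301.
\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.
\bibitem{HI} G. Huisken and T. Ilmanen, \emph{The inverse mean curvature flow and the Riemannian Penrose inequality}, J. Differential Geom. 59 (2001), 353--437.
\bibitem{HW} G. Huisken and M. Wolff, \emph{On the evolution of hypersurfaces along their inverse spacetime mean curvature}, arXiv:2208.05709.
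\bibitem{Ma} F. Maggi, \emph{Sets of Finite Perimeter and Geometric Variational Problems}, Cambridge University Press, 2012.
\bibitem{Mi} C. Miranda, \emph{Partial Differential Equations of Elliptic Type}, 2nd ed., Springer, 1970.
\bibitem{Mo} K. Moore, \emph{On the evolution of hypersurfaces by their inverse null mean curvature}, J. Differential Geom. 98 (2014), 425--466.
\bibitem{Ta} I. Tamanini, \emph{Boundaries of Caccioppoli sets with H\"older-continuous normal vector}, J. Reine Angew. Math. 334 (1982), 27--39.
\bibitem{Wh} B. White, \emph{The avoidance principle for noncompact hypersurfaces moving by mean curvature flow}, arXiv:2401.13966.
\bibitem{Xu} K. Xu, \emph{Inverse mean curvature flow with outer obstacle}, arXiv:2405.15181.
\end{thebibliography}

\end{document}
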